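\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{\nonumber\\}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Three-loop Higgs-sector anomalous dimensions\\ for baryon-number-violating operators in SMEFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The renormalization-group equations of the baryon-number-violating dimension-six SMEFT operators are known at two loops, while at higher orders only QCD terms are available. We derive three complete classes of higher-order terms. The first is the entire dependence on the Higgs self-coupling $\lambda$ at three loops, where it first appears, for arbitrary Yukawa matrices. The second consists of the three-loop terms of order $g_i^4\,\tr\,Y^\dagger Y$ for all three gauge groups, which give the full top-Yukawa dependence for operators built from light flavors. The third consists of the terms with the maximal number of closed fermion loops, which we obtain in closed form at every loop order. The results are given in the scheme of the known two-loop equations and can be added to them directly. The remaining three-loop electroweak and Yukawa terms are not computed.
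\end{abstract}

\section{Introduction}

Baryon number is an accidental symmetry of the Standard Model (SM) in perturbation theory. Its violation is required for baryogenesis~\cite{Sakharov} and predicted by grand unification, so nucleon decay probes physics far above the reach of colliders. In the SM effective field theory (SMEFT), baryon-number violation (BNV) starts with four operators of dimension six~\cite{Weinberg,AbbottWise}. Their Wilson coefficients evolve over some thirteen orders of magnitude before reaching the electroweak scale, which makes their renormalization-group equations (RGEs) part of any lifetime prediction.

The one-loop RGEs are due to Refs.~\cite{AbbottWise,Alonso}. The QCD corrections are known at two~\cite{Nihei}, three~\cite{Gracey3}, and four loops~\cite{Gracey4}, and the two-loop running below the electroweak scale was obtained in Refs.~\cite{AebischerLEFT,NateropStoffer}. Banik, Crivellin, Naterop, and Stoffer~\cite{BCNS} derived the full two-loop BNV RGEs in the SMEFT. They found no dependence on the Higgs self-coupling $\lambda$ and anticipated that it would enter one order higher. Two-loop results have since appeared for the baryon-number-conserving SMEFT~\cite{Born} and for general current--current diagrams~\cite{Universal}. To our knowledge, no electroweak, Yukawa, or $\lambda$ contribution to the BNV RGEs has been given beyond two loops.

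Here we compute three such contributions:
\begin{enumerate}
\item[(i)] all three-loop terms that contain $\lambda$, with full flavor structure;
\item[(ii)] all three-loop terms of order $g_i^4\,\tr\,Y_f^\dagger Y_f$;
\item[(iii)] for every $L$, all $L$-loop terms with $L-1$ closed fermion loops.
\end{enumerate}
This is not the complete three-loop RGE: the other terms of order $g^6$, $g^4Y^2$, $g^2Y^4$, and $Y^6$ remain open, apart from pure QCD.

The closest earlier work on (i) and (ii) is the three-loop renormalization of fermion fields and Yukawa couplings~\cite{CZ,Steudtner}. It does not cover diagrams that connect two different fermion bilinears. We take one coefficient from it and use the others as checks. For (iii) we use the bubble-chain method of Ref.~\cite{PMP}, which was applied to four-quark operators in Ref.~\cite{Pott} and to three-quark operators in Ref.~\cite{Vecchi}. The $SU(3)_c$ part of (iii) is therefore not new.

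Sections~\ref{sec:SMEFT} and~\ref{sec:Scheme} fix the notation and the scheme. The diagrams are evaluated in Sect.~\ref{sec:Ren}. Section~\ref{sec:Results} contains the RGEs and their checks, and Sect.~\ref{sec:Conclusions} our conclusions. A two-loop vacuum polarization needed along the way is derived in App.~\ref{sec:VP}.

\section{SMEFT}
\label{sec:SMEFT}

We adopt the conventions of Ref.~\cite{BCNS} and work in the massless unbroken phase. The non-gauge interactions are
\begin{equation}
\mathcal L\supset-\lambda(H^\dagger H)^2-\Big[H^{\dagger i}\bar d\,Y_d\,q_i+\widetilde H^{\dagger i}\bar u\,Y_u\,q_i+H^{\dagger i}\bar e\,Y_e\,\ell_i+\mathrm{h.c.}\Big]+\sum_{n=1}^4\big(C_n\Q_n+\mathrm{h.c.}\big),
\end{equation}
with $\widetilde H_i=\epsilon_{ij}H^{\dagger j}$ and $\epsilon_{12}=\epsilon^{12}=1$. We write $(ab)=a^TCb=(ba)$. The three quarks are contracted with the color tensor $\epsilon^{\alpha\beta\gamma}$ in the order in which they appear. The operators are
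\begin{align}
\Q_1=\Q_{duq\ell}&=\epsilon^{ij}(d_pu_r)(q_{is}\ell_{jt}), &
\Q_2=\Q_{qque}&=\epsilon^{ij}(q_{ip}q_{jr})(u_se_t),\nn
\Q_3=\Q_{qqq\ell}&=\epsilon^{il}\epsilon^{jk}(q_{ip}q_{jr})(q_{ks}\ell_{lt}), &
\Q_4=\Q_{duue}&=(d_pu_r)(u_se_t).
\end{align}
The coefficient $C_2$ is symmetric in the flavor indices $p,r$. The parts of $C_4$ that are even and odd under $r\leftrightarrow s$ are called $C_{duue}^{(\pm)}$. We split $C_3=S+A+M+N$, where $S$ and $A$ are totally symmetric and antisymmetric in $p,r,s$, and
\begin{equation}
M_{prst}=\tfrac13(C_{prst}-C_{sprt}+C_{srpt}-C_{rpst}),\qquad
N_{prst}=\tfrac13(C_{prst}-C_{rspt}-C_{srpt}+C_{rpst}).
\end{equation}
The part $N$ multiplies an operator that vanishes in four dimensions and is assigned to the evanescent sector.

Three quarks and a lepton already have dimension six, so there is no mixing into operators with derivatives or bosons. All four fields carry fermion number one, so no fermion line can begin and end at the operator. Every diagram thus has four open fermion lines. We call them legs and number them such that the bilinears are $(12)$ and $(34)$.

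\section{Scheme definition}
\label{sec:Scheme}

\subsection{Dimensional regularization}

We use $\overline{\rm MS}$ in $D=4-2\ep$ dimensions with anticommuting $\gamma_5$. Closed fermion loops occur below only inside boson self-energies. These depend on a single momentum and carry at most two indices, so $\gamma_5$-odd traces do not contribute.

\subsection{Evanescent operators}

The evanescent operators are those of Eqs.~(3.1) and (3.2) of Ref.~\cite{BCNS} with $a_{\rm ev}=-1/2$, and their insertions are compensated by finite counterterms~\cite{DG}. This choice amounts to a simple rule. Lorentz indices contracted within one bilinear are treated in $D$ dimensions. Every other structure is replaced by its four-dimensional value, without $O(\ep)$ terms. In particular, $\sigma^{\mu\nu}\otimes\sigma_{\mu\nu}\to0$ between bilinears of opposite chirality, and
\begin{equation}
\label{eq:Fierz}
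(a_L\gamma^\mu b_R)(c_R\gamma_\mu d_L)\to-2(c_Rb_R)(a_Ld_L),\qquad
(u_su_r)(d_pe_t)\to\Q_{4,prst}-\Q_{4,psrt}.
\end{equation}
No evanescent operator beyond this list appears in our diagrams.

\section{Renormalization}
\label{sec:Ren}

We expand the RGEs as $\dot C=dC/d\log\mu=\sum_L[\dot C]_L/(16\pi^2)^L$ and compute in Euclidean space.

\subsection{One-loop renormalization}

Most of the higher-order diagrams are one-loop diagrams with an insertion. We therefore need the one-loop integrands for general $D$.

\paragraph{Higgs exchange.}
Collect the fermions in a vector $\Psi$ and write $H$ in terms of four real fields, $H^\dagger H=\phi_a\phi_a/2$. The interactions become $\bar\Psi\Phi\Psi$ with $\Phi=y_a\phi_a$, and $\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d/4!$ with
\begin{equation}
\lambda_{abcd}=2\lambda(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
\end{equation}
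If $\av{\cdot}$ is the average over the sphere $H^\dagger H=1$, then
\begin{equation}
\label{eq:avg}
\delta_{ab}=2\av{\phi_a\phi_b},\qquad\lambda_{abcd}=12\lambda\av{\phi_a\phi_b\phi_c\phi_d},\qquad\lambda_{acde}\lambda_{bcde}=72\lambda^2\delta_{ab}.
\end{equation}
Let $\Phi_i$ denote the substitution $\Psi\to\Phi\Psi$ on leg $i$ of $\sum_nC_n\Q_n$, and define
\begin{equation}
w_i=\Phi_i^2,\qquad W=\sum_iw_i,\qquad X_{ij}=-\tfrac14\gamma^\mu_{(i)}\gamma_{\mu(j)}\,\Phi_i\Phi_j,\qquad F=\Phi_1\Phi_2\Phi_3\Phi_4.
\end{equation}
The Dirac structure of $X_{ij}$ is understood to be reduced in four dimensions. Since $(\gamma^\mu a)^TC\gamma_\mu b=-D\,(ab)$, we have $X_{12}=\Phi_1\Phi_2$ and $X_{34}=\Phi_3\Phi_4$. We write $X_s=X_{12}+X_{34}$ for pairs in the same bilinear and $X_c$ for the sum over the four crossed pairs.

With the fermion propagator $-i\slashed k/k^2$, scalar exchange between two legs has the integrand $\slashed k\otimes\slashed k\;y_a\otimes y_a/k^6$, where $\slashed k\otimes\slashed k\to k^2\gamma^\mu\otimes\gamma_\mu/D$. Expanding the self-energy to first order in the external momentum gives $-\frac12(1-2/D)\,y_ay_a/k^4$ for each leg. The total one-loop correction is
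\begin{equation}
\label{eq:KY}
\delta C=-\frac12\K(\ep)\,C\int\frac{d^Dk}{(2\pi)^D}\frac1{k^4},\qquad
\K_Y(\ep)=\av{2\Big(1-\frac2D\Big)W+4X_s+\frac{16}DX_c},
\end{equation}
and $[\dot C]_1=\K(0)\,C$.

\paragraph{Gauge-boson exchange.}
The self-energies inserted below are transverse, so only the transverse propagator is needed. Exchange between two legs gives $g^2\,T_i\!\cdot\!T_j\,\sigma^{\mu\nu}_{(i)}\sigma_{\mu\nu(j)}/(Dk^4)$. Within a bilinear, the product of the $\sigma$ matrices equals $-D(D-1)$. Each leg contributes $-g^2T_i^2(D-1)(D-4)/(2Dk^4)$. For each gauge factor, the kernel is therefore
\begin{equation}
\label{eq:Kg}
\K_g(\ep)=g^2\left[\frac{D-1}3\gamma_s+\frac4D\gamma_c+\frac{(D-1)(D-4)}D\,\Sigma\right].
\end{equation}
Here $\gamma_s=6(T_1\!\cdot\!T_2+T_3\!\cdot\!T_4)$ and $\Sigma=\sum_iT_i^2$. The term $\gamma_c$ is $-\frac12(T_1-T_2)\!\cdot\!(T_3-T_4)$ times the Fierz reduction of $\sigma^{\mu\nu}\otimes\sigma_{\mu\nu}$ between the two bilinears.

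All three quantities are diagonal in the flavor decomposition of Sect.~\ref{sec:SMEFT} and are listed in Table~\ref{tab:gauge}. For $\Q_{qqq\ell}$, one uses that each bilinear is an isosinglet for $S$ and an isotriplet for $A$ and $M$. The sums $\gamma_s+\gamma_c$ are the known one-loop anomalous dimensions.

\begin{table}[t]
\centering
\begin{tabular}{lccccccc}
\toprule
&$C_{duq\ell}$&$C_{qque}$&$C^{(+)}_{duue}$&$C^{(-)}_{duue}$&$S$&$A$&$M$\\
\midrule
$U(1)_Y$: $\gamma_s$&$-11/6$&$-23/6$&$-16/3$&$-16/3$&$-1/3$&$-1/3$&$-1/3$\\
$U(1)_Y$: $\gamma_c$&$0$&$0$&$-10/3$&$10$&$0$&$0$&$0$\\
$U(1)_Y$: $\Sigma$&$5/6$&$3/2$&$2$&$2$&$1/3$&$1/3$&$1/3$\\
\midrule
$SU(2)_L$: $\gamma_s$&$-9/2$&$-9/2$&$0$&$0$&$-9$&$3$&$3$\\
$SU(2)_L$: $\gamma_c$&$0$&$0$&$0$&$0$&$-6$&$6$&$-6$\\
$SU(2)_L$: $\Sigma$&$3/2$&$3/2$&$0$&$0$&$3$&$3$&$3$\\
\bottomrule
\end{tabular}
\caption{Group factors in Eq.~\eqref{eq:Kg}. For $SU(3)_c$, $(\gamma_s,\gamma_c,\Sigma)=(-4,0,4)$ in every column.}
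\label{tab:gauge}
\end{table}

\paragraph{Flavor structure.}
The sphere $H^\dagger H=1$ is a single $SU(2)_L$ orbit and the $\Q_n$ are invariant. An average can thus be evaluated by setting $H=(0,1)^T$ and projecting the resulting operator onto $SU(2)_L$ singlets. For this $H$, the matrix $\Phi$ exchanges $u_L\leftrightarrow u$, $d_L\leftrightarrow d$, and $e_L\leftrightarrow e$, and it annihilates $\nu$. Only operators with vanishing third component of isospin survive the projection:
\begin{align}
O_1&=(du)(u_Le_L),&O_2&=-(du)(d_L\nu),&O_3&=(u_Ld_L)(ue),&O_4&=(du)(ue),\nn
O_5&=-(u_Ld_L)(u_Le_L),&O_6&=-(d_Lu_L)(d_L\nu),&O_7&=(u_Lu_L)(d_Le_L),&O_8&=(d_Ld_L)(u_L\nu).
\end{align}
We have $\sum_nC_n\Q_n=\sum_\alpha z_\alpha O_\alpha$ with
\begin{equation}
z_1=z_2=C_1,\qquad z_3=2C_2,\qquad z_4=C_4,\qquad z_5=\dots=z_8=C_3.
\end{equation}

The singlet projection replaces one upper and one lower doublet component by $\frac12\epsilon^{ij}$. It replaces two upper components $i,j$ and two lower ones $k,l$ by $\frac16(\epsilon^{ik}\epsilon^{jl}+\epsilon^{il}\epsilon^{jk})$. By the Schouten identity, it maps $\sum_\alpha G_\alpha O_\alpha$ to the Wilson coefficients
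\begin{align}
\label{eq:proj}
C_{duq\ell}&:\ \tfrac12(G_1+G_2)_{prst},\qquad
C_{qque}:\ \tfrac14(G_{3,prst}+G_{3,rpst}),\qquad
C_{duue}:\ G_{4,prst},\nn
C_{qqq\ell}&:\ \tfrac16(2G_5+2G_6+G_7+G_8)_{prst}+\tfrac16(G_5+G_6-G_7-G_8)_{rpst},
\end{align}
where the $N$ part of the last expression is to be dropped.

We regard a coefficient as a multilinear form, $C(a,b,c,f)=C_{prst}a_pb_rc_sf_t$, in the flavor vectors of the external fields. A chirality flip replaces such a vector by
\begin{equation}
\hat u=Y_u^\dagger u,\quad\hat d=Y_d^\dagger d,\quad\hat e=Y_e^\dagger e,\quad q^u=Y_uq,\quad q^d=Y_dq,\quad\hat\ell=Y_e\ell.
\end{equation}
A factor $w_k$ multiplies the $k$-th external flavor vector by $Y_fY_f^\dagger$ if the field is right-handed, by $Y_f^\dagger Y_f$ if it is $f_L=u_L,d_L,e_L$, and by zero if it is $\nu$.

Table~\ref{tab:flips} lists the coefficients $s_\alpha$, $c_\alpha$, and $f_\alpha$ of $O_\alpha$ generated by $X_s$, $X_c$, and $F$. Each entry carries the sign of the permutation that restores the color order. By Eq.~\eqref{eq:Fierz}, a crossed pair gives a further factor $-\frac12$ if the two original bilinears have equal chirality and $+\frac12$ otherwise. For example, flipping $u$ and $u_L$ in $C_1O_1$ gives $+\frac12$ from the Fierz relation and $-1$ from color, which is the third row.

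Inserting $G_\alpha=z_\alpha W+4\sum(s_\alpha+c_\alpha)$ into Eq.~\eqref{eq:proj} reproduces all Yukawa terms of the one-loop RGEs in Eq.~(4.2) of Ref.~\cite{BCNS}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
operator&pair $(k,l)$&$s_\alpha$&$c_\alpha$\\
\midrule
$O_1(d,u,q,\ell)$&$(d,u)$&$C_3(\hat u,\hat d,q,\ell)$&$\frac12[C_3(q,\hat u,\hat d,\ell)+C_3(q,\hat d,\hat u,\ell)-C_3(\hat u,q,\hat d,\ell)]$\\
&$(q,\ell)$&$C_4(d,u,q^u,\hat\ell)$&$\frac12C_4(d,q^u,u,\hat\ell)$\\
&$(u,q)$&$0$&$-\frac12C_1(d,q^u,\hat u,\ell)$\\
&$(d,\ell)$&$0$&$C_2(q,\hat d,u,\hat\ell)$\\
&\multicolumn{3}{l}{$f_1=-2C_2(\hat d,\hat u,q^u,\hat\ell)$}\\
\midrule
$O_2(d,u,q,\ell)$&$(d,u)$&$C_3(\hat d,\hat u,q,\ell)$&$\frac12[C_3(q,\hat u,\hat d,\ell)+C_3(q,\hat d,\hat u,\ell)-C_3(\hat d,q,\hat u,\ell)]$\\
&$(d,q)$&$0$&$-\frac12C_1(q^d,u,\hat d,\ell)$\\
\midrule
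$O_3(q_1,q_2,u,e)$&$(q_1,q_2)$&$-C_4(q_2^d,q_1^u,u,e)$&$-\frac12C_4(q_2^d,u,q_1^u,e)$\\
&$(u,e)$&$-C_3(q_1,q_2,\hat u,\hat e)$&$\frac12[C_3(q_1,\hat u,q_2,\hat e)-C_3(\hat u,q_1,q_2,\hat e)-C_3(\hat u,q_2,q_1,\hat e)]$\\
&$(q_1,u)$&$0$&$-C_2(\hat u,q_2,q_1^u,e)$\\
&$(q_2,e)$&$0$&$\frac12C_1(q_2^d,u,q_1,\hat e)$\\
&\multicolumn{3}{l}{$f_3=-C_1(q_2^d,q_1^u,\hat u,\hat e)$}\\
\midrule
$O_4(d,u_1,u_2,e)$&$(d,u_1)$&$-2C_2(\hat d,\hat u_1,u_2,e)$&$0$\\
&$(u_2,e)$&$C_1(d,u_1,\hat u_2,\hat e)$&$0$\\
&\multicolumn{3}{l}{$f_4=C_3(\hat u_1,\hat d,\hat u_2,\hat e)+C_3(\hat u_2,\hat u_1,\hat d,\hat e)-C_3(\hat u_1,\hat u_2,\hat d,\hat e)$}\\
\midrule
$O_5(q_1,q_2,q_3,\ell)$&$(q_1,q_2)$&$C_1(q_2^d,q_1^u,q_3,\ell)$&$0$\\
&$(q_3,\ell)$&$-2C_2(q_1,q_2,q_3^u,\hat\ell)$&$0$\\
&\multicolumn{3}{l}{$f_5=C_4(q_2^d,q_1^u,q_3^u,\hat\ell)$}\\
\midrule
$O_6(q_1,q_2,q_3,\ell)$&$(q_1,q_2)$&$C_1(q_1^d,q_2^u,q_3,\ell)$&$0$\\
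\bottomrule
\end{tabular}
\caption{Coefficients of $O_\alpha$ generated by $X_s$ and $X_c$, resolved by the pair of flipped external fields, and by $F$. Entries not shown vanish.}
\label{tab:flips}
\end{table}

\subsection{Three-loop renormalization}

Let $Z$ relate the bare and renormalized coefficients, with blocks labeled $C$ (physical) and $E$ (evanescent), and let $Z^{(L,n)}$ be its $L$-loop $1/\ep^n$ term. Finite counterterms occur only in $Z_{CE}$. Scale independence of the bare coefficients means $dZ/d\log\mu+Z\gamma=0$. The $\ep^0$ term of the physical block of this equation is
\begin{equation}
\label{eq:master}
\gamma_{CC}=\sum_L\Big(2L\,Z_{CC}^{(L,1)}-Z_{CE}^{(L,0)}\gamma_{EC}\Big).
\end{equation}

The second term is a product of lower-order quantities, and such products do not contribute to our three classes. For (i), no one- or two-loop operator or fermion-field renormalization constant contains $\lambda$, since it enters there only through scaleless tadpoles. For (ii), none of them contains a Yukawa trace without further Yukawa vertices on the legs. For (iii), a product of total order $L$ has at most $L-2$ closed fermion loops. Hence $[\dot C]_L$ is $2L$ times the simple pole of the counterterm.

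\paragraph{Contributing diagrams.}
Each factor $g^2$, $Y^2$, or $\lambda$ counts as one loop. For class (i), follow a Higgs line from a quartic vertex through any gauge vertices. If it returns to its starting point, it forms a loop. This loop is scaleless if it has no gauge attachment, or two attachments that are joined to each other. With exactly one attachment, it is proportional to $\int d^Dk\,(2k+q)^\mu/[k^2(k+q)^2]=0$. The possible orders are then as follows.
\begin{itemize}
\item At $\lambda g^2Y^2$, at most two of the four Higgs lines end on Yukawa vertices. The other two form a loop of the vanishing kind.
\item At $\lambda g^4$, there are two Higgs loops and each needs two attachments. No coupling is left to reach the legs.
\item At $\lambda^3$ and $\lambda^2g^2$, the Higgs part is disconnected or is a one-point function, which vanishes.
\item At $\lambda^2Y^2$, the only nonzero diagrams have a sunset self-energy in the Higgs line of Eq.~\eqref{eq:KY}.
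\item At $\lambda Y^4$, the quartic vertex is joined to four Yukawa vertices. If two of these lie on a closed fermion loop, they form a scaleless tadpole. All four therefore lie on the legs, distributed as $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, or $(1,1,1,1)$.
\end{itemize}

In class (ii), both Yukawa vertices lie on a closed loop. Connecting this part to the legs takes two gauge lines, which uses up $g^4$. The diagram is thus a two-loop vacuum polarization inserted in Eq.~\eqref{eq:Kg}.

In class (iii), shrinking each closed fermion loop to a point leaves a one-loop diagram. The fermion loops therefore form a chain in its single boson line.

\paragraph{Insertions in one-loop diagrams.}
An insertion, including its counterterm, multiplies the integrand of Eq.~\eqref{eq:KY} by a function $R$ of $t=(\mu^2/k^2)^\ep$. The remaining overall divergence is logarithmic and independent of the infrared regulator~\cite{Vladimirov}. We impose $k^2>m^2$, i.e., $t<t_0$. The counterterm is then the pole part of
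\begin{equation}
\label{eq:ct}
\frac{\K(\ep)\,n(\ep)\,C}{16\pi^2\,2\ep}\int_0^{t_0}dt\,R(t),\qquad n(\ep)=\frac{e^{\gamma_E\ep}}{\Gamma(2-\ep)}=1+\ep+O(\ep^2).
\end{equation}

The two-loop insertions have the form $(16\pi^2)^2R=(r_0/\ep+r_1)\,t^2-r_0/\ep$. Its integral is $-2r_0/(3\ep)+r_1/3+O(\ep)$, in which $\log t_0$ has canceled. With $\K=\K_0+\ep\K_1+\dots$, six times the simple pole gives
\begin{equation}
\label{eq:ins}
[\dot C]_3=\big[(r_1-2r_0)\,\K_0-2r_0\,\K_1\big]C.
\end{equation}

A chain of fermion bubbles gives $R=[1+x(P(\ep)\,t-1)/\ep]^{-1}$, where $xP(\ep)\,t/\ep$ is the bare bubble and $P(0)=1$. In this case
\begin{equation}
\frac1\ep\int_0^{t_0}dt\,R=-\frac1{xP}\Big[\log\Big(1-\frac x\ep\Big)+\log R(t_0)\Big].
\end{equation}
The last logarithm is finite at each order in $x$. The $L$-loop counterterm is therefore the pole part of $(\K n/P)\,C\,x^{L-1}/(16\pi^2\,2L\,\ep^L)$. Multiplying its simple pole by $2L$ selects the Taylor coefficient of order $L-1$ of $\K n/P$. The sum over $L$ is
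\begin{equation}
\label{eq:chain}
\dot C=\frac1{16\pi^2}\,\frac{n(x)}{P(x)}\,\K(x)\,C.
\end{equation}

\paragraph{Order $\lambda^2Y^2$.}
The sunset insertion is $\frac16\cdot72\lambda^2I_2\,t^2$, where $I_2=-1/(4\ep)-13/8+O(\ep)$ is given in Eq.~\eqref{eq:I}. Thus $r_0=-3\lambda^2$ and $r_1=-39\lambda^2/2$. Equation~\eqref{eq:KY} has $\K_0=\av{W+4X_s+4X_c}$ and $\K_1=\av{-W/2+2X_c}$, so Eq.~\eqref{eq:ins} gives
\begin{equation}
\label{eq:l2}
[\dot C]_3^{\lambda^2Y^2}=-\lambda^2\av{\tfrac{33}2W+54X_s+42X_c}C.
\end{equation}

\paragraph{Order $\lambda Y^4$.}
These diagrams are simplest in position space, a standard tool for multiloop counterterms~\cite{CKT}. Let $z$ be the position of the operator relative to the quartic vertex. At fixed $z$ and vanishing external momenta, the integrations on different legs are independent.

A leg with $n$ Yukawa vertices contributes $h_n(z)\,y_{a_1}\cdots y_{a_n}$. Iterating the Dirac equation $(\slashed\partial+\Phi)\Psi=0$ gives
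\begin{equation}
\slashed\partial h_n=-\Delta\,h_{n-1},\qquad h_0=1,\qquad\Delta(z)=\frac{\Gamma(1-\ep)}{4\pi^{2-\ep}(z^2)^{1-\ep}},
\end{equation}
where $\Delta$ is the scalar propagator. The solutions that decay at infinity are
\begin{equation}
\label{eq:h}
h_1=-\frac12\slashed z\,\Delta,\qquad h_2=-\frac{z^2\Delta^2}{4(1-2\ep)}.
\end{equation}
The $4!$ contractions cancel the normalization of the vertex. The diagram with $n_i$ vertices on leg $i$ is therefore $-\int d^Dz\bigotimes_ih_{n_i}(z)$ times the Yukawa matrices contracted with $\lambda_{abcd}$.

Suppose first that all $n_i\le2$. Every proper one-particle-irreducible subgraph then has external fields of total dimension above four, or above six if it contains the operator. There are no subdivergences, so the residue can be computed in four dimensions. With $z=r\hat z$ we have $h_1=-\slashed{\hat z}/(8\pi^2r)$ and $h_2=-1/(8\pi^2r)^2$.

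The radial integral $\int_0dr\,r^{-1+6\ep}$ has the pole $1/(6\ep)$, and the remaining constant is $2\pi^2/(8\pi^2)^4=2/(16\pi^2)^3$. The contribution to $[\dot C]_3$ is thus twice the average over $\hat z$ of a product with $-\slashed{\hat z}$ for each $n_i=1$ and $-1$ for each $n_i=2$.

Two factors of $\slashed{\hat z}$ average to $\frac14\gamma^\mu\otimes\gamma_\mu$. Four factors give unity, because $(\slashed{\hat z}a)^TC\slashed{\hat z}b=-(ab)$ in each bilinear. With Eq.~\eqref{eq:avg}, we find
\begin{equation}
\label{eq:prim}
(2,2):\ 24\lambda\sum_{i<j}\av{w_iw_j},\qquad
(2,1,1):\ 24\lambda\sum_{i<j}\sum_{k\ne i,j}\av{X_{ij}w_k},\qquad
(1,1,1,1):\ 24\lambda\av F.
\end{equation}

The diagram $(3,1)$ is a one-loop exchange with a two-loop correction to one Yukawa vertex. The correction is the Fourier transform of $-\lambda_{abcd}\,y_by_cy_d\,\Delta h_2$,
\begin{equation}
\delta y_a=\frac{\lambda_{abcd}\,y_by_cy_d}{(16\pi^2)^2}\,\frac{e^{2\gamma_E\ep}\,\Gamma(1-\ep)^3\,\Gamma(2\ep)}{(1-2\ep)\,\Gamma(2-3\ep)}\,t^2,
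\end{equation}
which has $r_0=1/2$ and $r_1=5/2$. The exchange kernel of one pair has $\K_0=2$ in units of $-\frac14\gamma^\mu\otimes\gamma_\mu\,y_a\otimes y_a$. Its slope is $\K_1=0$ within a bilinear and $\K_1=1$ for a crossed pair. Equation~\eqref{eq:ins} gives $3$ and $2$, respectively:
\begin{equation}
\label{eq:31}
(3,1):\ 12\lambda\av{2\sum_{i<j}X_{ij}(w_i+w_j)+X_{12}(w_1+w_2)+X_{34}(w_3+w_4)}.
\end{equation}

The diagram $(4)$ is a fermion self-energy, which we take from the literature. In the normalization where the one-loop field anomalous dimension is $\frac12y_ay_a$, its three-loop term linear in $\lambda$ is $\lambda_{abcd}\,y_ay_by_cy_d$, see Eq.~(5.2) of Ref.~\cite{Steudtner}. Hence
\begin{equation}
\label{eq:4}
(4):\ 12\lambda\sum_i\av{w_i^2}.
\end{equation}

\paragraph{Order $g^4\,\tr\,Y^\dagger Y$.}
Write the transverse propagator as $1/[k^2(1+\Pi)]$. Summing Eq.~\eqref{eq:AB} over the color and isospin components of the Yukawa vertices gives
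\begin{equation}
\label{eq:Pi}
\Pi=-\frac{g^2}{2(16\pi^2)^2}\Big[\kappa_F\Big(\frac1\ep+\frac{11}2\Big)+3\kappa_H\Big]t^2.
\end{equation}
Here $\kappa_F=\sum|y|^2(Q_a^2+Q_b^2)$ and $\kappa_H=\sum|y|^2Q_\phi^2$, where the $Q$ are the charges of the two fermions and the scalar under one diagonal generator. With $t_f=\tr\,Y_f^\dagger Y_f$ and $\tau=3t_u+3t_d+t_e$,
\begin{align}
\label{eq:kappa}
\kappa_F^{(1)}&=\tfrac{17}6t_u+\tfrac56t_d+\tfrac52t_e,&\kappa_F^{(2)}&=\tfrac12\tau,&\kappa_F^{(3)}&=2(t_u+t_d),\nn
\kappa_H^{(1)}&=\tfrac12\tau,&\kappa_H^{(2)}&=\tfrac12\tau,&\kappa_H^{(3)}&=0.
\end{align}
The insertion is $-\Pi$. The input to Eq.~\eqref{eq:ins} is therefore
\begin{equation}
\label{eq:gin}
r_0=\tfrac12g^2\kappa_F,\quad r_1=g^2\big(\tfrac{11}4\kappa_F+\tfrac32\kappa_H\big),\quad
\K_0=g^2(\gamma_s+\gamma_c),\quad\K_1=g^2\big(-\tfrac23\gamma_s+\tfrac12\gamma_c-\tfrac32\Sigma\big).
\end{equation}

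\paragraph{Fermion-bubble chains.}
For $n_g$ generations, the one-loop fermion bubbles in the gauge and Higgs lines have
\begin{align}
\label{eq:P}
(x_1,x_2,x_3)&=\frac{n_g}{16\pi^2}\Big(\frac{20}9g_1^2,\frac43g_2^2,\frac43g_3^2\Big),&
P_g&=6e^{\gamma_E\ep}\frac{\Gamma(1+\ep)\Gamma(2-\ep)^2}{\Gamma(4-2\ep)},\nn
x_H&=\frac\tau{16\pi^2},&
P_H&=e^{\gamma_E\ep}\frac{\Gamma(1+\ep)\Gamma(1-\ep)^2}{\Gamma(2-2\ep)}.
\end{align}

\subsection{Scheme dependence}
\label{sec:aev}

The diagrams in Eq.~\eqref{eq:prim} have only simple poles and do not depend on the evanescent definitions. Equations~\eqref{eq:l2} and~\eqref{eq:31} depend on the absence of $O(\ep)$ terms in the Fierz relations, which is why $X_s$ and $X_c$ have different coefficients there.

The parameter $a_{\rm ev}$ concerns a structure produced only by gauge exchange, so the $\lambda$ terms are independent of it. For minimal subtraction with general $a_{\rm ev}$, one has $\sigma^{\mu\nu}\otimes\sigma_{\mu\nu}\to-2(1+2a_{\rm ev})\ep$ between opposite chiralities. This changes only the $U(1)_Y$ kernel of $C_{duq\ell}$, in which
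\begin{equation}
\label{eq:aev}
\gamma_c\to(1+2a_{\rm ev})\,\ep\,(\y_d-\y_u)(\y_q-\y_\ell)
\end{equation}
is to be substituted before using Eqs.~\eqref{eq:ins} and~\eqref{eq:chain}. The $\y_f$ are the hypercharges.

\section{Results for the three-loop RGEs}
\label{sec:Results}

\paragraph{Higgs self-coupling.}
Adding Eqs.~\eqref{eq:l2}, \eqref{eq:prim}, \eqref{eq:31}, and~\eqref{eq:4} gives the complete $\lambda$ dependence at three loops. The $\lambda$-dependent parts of $[\dot C_{duq\ell}]_3$, $[\dot C_{qque}]_3$, $[\dot C_{qqq\ell}]_3$, and $[\dot C_{duue}]_3$ are the combinations~\eqref{eq:proj} of
\begin{equation}
\label{eq:main}
\boxed{\begin{aligned}
G_\alpha={}&-\lambda^2\Big[\tfrac{33}2z_\alpha W+\sum_{(k,l)}\big(54s_\alpha+42c_\alpha\big)\Big]\\
&+12\lambda\Big[z_\alpha W^2+\sum_{(k,l)}\big(s_\alpha(2W+w_k+w_l)+2c_\alpha W\big)+2f_\alpha\Big],
\end{aligned}}
\end{equation}
where the sums run over the rows of Table~\ref{tab:flips}. No term contains both $\lambda$ and a gauge coupling.

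For instance, keeping only $Y_u=\mathrm{diag}(0,0,y_t)$ gives
\begin{equation}
[\dot C_{duq\ell,\,p33t}]_3^\lambda=\Big(18\lambda y_t^4-\frac{57}4\lambda^2y_t^2\Big)C_{duq\ell,\,p33t}.
\end{equation}
The $\lambda$ dependence thus does begin at three loops. The term $f_4$ mixes the purely left-handed operator directly into the purely right-handed one:
\begin{equation}
[\dot C_{duue,\,prst}]_3^\lambda\supset24\lambda\,(Y_d^\dagger)_{vp}(Y_u^\dagger)_{wr}(Y_u^\dagger)_{xs}(Y_e^\dagger)_{yt}\big(C_{qqq\ell,\,wvxy}+C_{qqq\ell,\,xwvy}-C_{qqq\ell,\,wxvy}\big).
\end{equation}

\paragraph{Yukawa traces.}
Equations~\eqref{eq:ins} and~\eqref{eq:gin} give, for each column of Table~\ref{tab:gauge},
\begin{equation}
\label{eq:trace}
\boxed{[\dot C]_3^{g^4\tr Y^\dagger Y}=\sum_{i=1}^3g_i^4\Big[\kappa_F\Big(\frac{29}{12}\gamma_s+\frac54\gamma_c+\frac32\Sigma\Big)+\frac32\kappa_H(\gamma_s+\gamma_c)\Big]^{(i)}C.}
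\end{equation}
Suppose that only $y_t$ is kept and that the operator contains no third-generation $q$ or $u$. Then no Yukawa vertex can lie on a leg, and Eq.~\eqref{eq:main} vanishes. For these operators, which mediate nucleon decay directly, Eq.~\eqref{eq:trace} is the entire three-loop dependence on non-gauge couplings. The coefficients are listed in Table~\ref{tab:res}.

\paragraph{Maximal number of fermion loops.}
Equations~\eqref{eq:chain} and~\eqref{eq:P} sum the $L$-loop terms with $L-1$ closed fermion loops over all $L$:
\begin{equation}
\label{eq:all}
\boxed{16\pi^2\dot C=\Bigg[\sum_{i=1}^3\frac{\Gamma(4-2x_i)\,\K_{g_i}(x_i)}{6\,\Gamma(1+x_i)\Gamma(2-x_i)^3}+\frac{\Gamma(2-2x_H)\,\K_Y(x_H)}{\Gamma(1+x_H)\Gamma(1-x_H)^2\Gamma(2-x_H)}\Bigg]C.}
\end{equation}
The kernels~\eqref{eq:KY} and~\eqref{eq:Kg} are evaluated at $D=4-2x$. The two ratios of $\Gamma$ functions expand as $1-\frac23x-x^2+\dots$ and $1-x-x^2+\dots$, so the three-loop term is
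\begin{equation}
\label{eq:ng2}
[\dot C]_3\supset\sum_i(16\pi^2x_i)^2g_i^2\Big[-\frac59\gamma_s-\frac{13}{12}\gamma_c+\frac54\Sigma\Big]^{(i)}C-\tau^2\av{\tfrac34W+4X_s+5X_c}C.
\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccccc}
\toprule
&$y_t^2g_1^4$&$y_t^2g_2^4$&$y_t^2g_3^4$&$n_g^2g_1^6$&$n_g^2g_2^6$&$n_g^2g_3^6$\\
\midrule
$C_{duq\ell}$&$-5675/432$&$-369/16$&$-22/3$&$22250/2187$&$70/9$&$1040/81$\\
$C_{qque}$&$-12311/432$&$-369/16$&$-22/3$&$43250/2187$&$70/9$&$1040/81$\\
$C_{duue}^{(+)}$&$-6407/108$&$0$&$-22/3$&$98000/2187$&$0$&$1040/81$\\
$C_{duue}^{(-)}$&$1933/108$&$0$&$-22/3$&$-58000/2187$&$0$&$1040/81$\\
$S$&$-349/216$&$-567/8$&$-22/3$&$6500/2187$&$244/9$&$1040/81$\\
$A$&$-349/216$&$393/8$&$-22/3$&$6500/2187$&$-212/27$&$1040/81$\\
$M$&$-349/216$&$-3/8$&$-22/3$&$6500/2187$&$412/27$&$1040/81$\\
\bottomrule
\end{tabular}
\caption{Flavor-universal contributions to $[\dot C]_3/C$ from Eqs.~\eqref{eq:trace} and~\eqref{eq:ng2}, for $a_{\rm ev}=-1/2$.}
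\label{tab:res}
\end{table}

\paragraph{Checks.}
Besides the agreement at one loop, the calculation passes four tests.

First, our formulas restricted to one bilinear describe the running of a fermion mass. In the notation $y^{ab\cdots}=y_ay_b\cdots$, they give the coefficients $-3/8$, $3$, $2$, and $-1/2$ for $\lambda_{bdef}\lambda_{cdef}y^{bac}$, $\lambda_{bcde}y^{bacde}$, $\lambda_{bcde}y^{bcade}$, and $\tr(y^{bd})\tr(y^{dc})y^{bac}$. For the field anomalous dimension, they give $-11/96$ for the sunset and $-3/32$ for the double bubble. All six values agree with Eqs.~(5.2) and (6.2) of Ref.~\cite{Steudtner}, and none was used as input.

Second, for a single quark leg ($\gamma_s=\gamma_c=0$, $\Sigma=4/3$), Eqs.~\eqref{eq:trace} and~\eqref{eq:ng2} give $4g_3^4y_t^2$ and $\frac{20}{27}n_f^2g_3^6$, with $n_f=2n_g$. Both agree with Eq.~(40) of Ref.~\cite{CZ}. For a quark mass ($\gamma_s=-8$, $\Sigma=8/3$) we find $\frac{280}{81}n_f^2g_3^6$. This matches Eq.~(29) of that reference, where the derivative is taken with respect to $\log\mu^2$.

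Third, the pole of Eq.~\eqref{eq:Pi} reproduces the Yukawa terms $-\kappa_F^{(i)}g_i^3$ of the two-loop gauge beta functions. Its finite part is tested by a supersymmetric identity in App.~\ref{sec:VP}.

Fourth, inserting Eq.~\eqref{eq:aev} into Eq.~\eqref{eq:all} gives the two-loop term $(1+2a_{\rm ev})\,b_0\,g_1^4(\y_d-\y_u)(\y_\ell-\y_q)$ with $b_0=-20n_g/9$. This is the fermionic part of Eq.~(4.9) of Ref.~\cite{BCNS}.

\section{Conclusions}
\label{sec:Conclusions}

We have taken the RGEs of the dimension-six BNV operators beyond two loops outside pure QCD. Equation~\eqref{eq:main} is their complete leading dependence on the Higgs self-coupling, for arbitrary flavor structure. Equation~\eqref{eq:trace} gives the complete three-loop top-Yukawa dependence of the light-flavor operators, so that only pure gauge terms remain to be computed for them when light Yukawa couplings are neglected. Equation~\eqref{eq:all} fixes the highest power of $n_g$ in these gauge terms at every loop order.

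The new terms are small. For $g_3^2\approx1.4$ and $y_t^2\approx0.9$, the $y_t^2g_3^4$ term contributes about $-3\times10^{-6}$ to $\dot C/C$, roughly $10^{-4}$ of the one-loop QCD term. A full analysis at next-to-next-to-leading-logarithmic accuracy would still require the remaining three-loop gauge and Yukawa terms, together with two-loop matching.

\appendix

\section{Two-loop vacuum polarization}
\label{sec:VP}

Consider Dirac fermions $a,b$ and a complex scalar with the coupling $y\,\phi\,\bar ab+\mathrm{h.c.}$ and charges $Q_a=Q_b+Q_\phi$. The $O(|y|^2)$ effective action in a background gauge field is $|y|^2\int\Delta\,\tr[S_aS_b]$, with $S_{a,b}$ the fermion propagators. We expand it to second order in the field. The seagull term is scaleless, and the one-loop counterterms cancel by the Ward identity.

We set $q^2=1$ and omit the factor $g^2|y|^2/(16\pi^2)^2$. The trace of the polarization tensor is
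\begin{equation}
(D-1)\Pi=(Q_a^2+Q_b^2)\,\Pi_1+Q_aQ_b\,\Pi_2+Q_\phi^2\,(\Pi_3+\Pi_4).
\end{equation}
With $s(k)=\slashed k/k^2$, $k'=k+q$, $l'=l+q$, and $p=k-l$,
\begin{align}
\Pi_1&=-2\int_{k,l}\frac{\tr[s(k)\gamma^\mu s(k')\gamma_\mu s(k)s(l)]}{p^2}=2(D-2)(I_2-I_3),\nn
\Pi_2&=-2\int_{k,l}\frac{\tr[s(k)\gamma^\mu s(k')s(l')\gamma_\mu s(l)]}{p^2}=4(D-3)I_1-8(D-2)I_2,\nn
\Pi_3&=-2\int_{k,l}\frac{\tr[s(k)s(l)]\,(2p+q)^2}{p^4(p+q)^2}=8I_2-4I_3,\nn
\Pi_4&=-2\int_{k,l}\frac{\tr[s(k)(2\slashed p+\slashed q)s(k')s(l)]}{p^2(p+q)^2}=4I_1-8I_2.
\end{align}
The right-hand sides follow by expressing scalar products through denominators and dropping scaleless integrals. The remaining integrals are
\begin{align}
\label{eq:I}
I_1&=\int_{k,l}\frac1{k^2k'^2l^2l'^2}=\frac\rho{\ep^2(1-2\ep)^2},\qquad
I_2=\int_{k,l}\frac1{k'^2l^2p^2}=-\frac{\rho\,[1+O(\ep^3)]}{4\ep(1-2\ep)(1-3\ep)(1-\frac32\ep)},\nn
I_3&=\int_{k,l}\frac1{k^2k'^2l^2p^2}=-\frac{2-3\ep}\ep\,I_2,
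\end{align}
with a common factor $\rho=1+O(\ep^2)$.

In $\Pi_2$, the trace is $16U+4(D-4)(U+V)$, where $U=(k\cdot l)(k'\cdot l')$ and $V=(k\cdot k')(l\cdot l')-(k\cdot l')(k'\cdot l)$. These numerators integrate to $I_2/2-I_1/8$ and $I_2/2-3I_1/8$, and the five-propagator integral cancels. In $\Pi_4$, one uses $2p+q=k+k'-2l$.

A chiral Yukawa vertex gives half the Dirac result. Using $2Q_aQ_b=Q_a^2+Q_b^2-Q_\phi^2$, we obtain $\Pi=\frac12[(Q_a^2+Q_b^2)\Pi_F+Q_\phi^2\Pi_H]$ with
\begin{align}
\label{eq:AB}
\Pi_F&=\frac{2(D-3)I_1-2(D-2)(I_2+I_3)}{D-1}=-\frac1\ep-\frac{11}2+O(\ep),\nn
\Pi_H&=\frac{2(5-D)I_1+4(D-2)I_2-4I_3}{D-1}=-3+O(\ep).
\end{align}

As a check, take the Wess--Zumino model of three chiral multiplets with a trilinear superpotential of strength $y$ and charges summing to zero. Its three Yukawa vertices give $\Pi=\frac12(2\Pi_F+\Pi_H)\sum Q^2$. Supersymmetry requires this to equal the two-loop correlator of $\sum Q|\phi|^2$, the lowest component of the current multiplet. That correlator is $(I_1-2I_3)\sum Q^2$, where $I_1$ comes from the quartic interaction and $-2I_3$ from the scalar self-energies. Equation~\eqref{eq:AB} gives $2\Pi_F+\Pi_H=2I_1-4I_3$ for all $D$, as required. All four $\Pi_i$ enter this identity.

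\end{document}
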